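\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\Per}{\operatorname{Per}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the Willmore energy of surfaces spanning a circle or a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem stated by Pozzetta concerns surfaces of genus $g\ge1$ bounded by a circle or a line. It says that non-embedded ones have Willmore energy at least $4\pi$, and that the infimum of the energy is $\beta_g-4\pi$ and is not attained. For every genus we give short proofs of the $4\pi$ bound, of non-attainment for the circle, and of the equality of the two infima. We show that the original argument for the value of the infimum has a gap, and we prove the whole statement for $g=1$ by a min-max argument. For $g\ge2$ we do not obtain the value of the infimum, nor non-attainment for the line.
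\end{abstract}

\maketitle

\section{Introduction}

Let $\Si_g$ be the compact orientable surface of genus $g\ge1$ with one boundary component. Immersions are smooth up to the boundary, and we identify them with their images. We write $H$ for the average of the principal curvatures and $\cW(\Si)=\int_\Si H^2$ for the Willmore energy. We minimize $\cW$, with free conormal, in two classes.
\begin{itemize}
\item $\cF_g$ consists of the immersions of $\Si_g$ in $\R^3$ that map $\pa\Si_g$ diffeomorphically onto the horizontal unit circle $\Sp^1$.
\item $\cA_g$ consists of the proper immersions of $\Si_g$ minus a boundary point that map the boundary diffeomorphically onto a line $r$ and are asymptotically flat. This means that $\int|\mathrm{II}|^2<\infty$ and that, outside a compact set, the surface is the graph over a half-plane bounded by $r$ of a function $f$ with $f,\nabla f\to0$ at infinity.
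\end{itemize}
Let $\beta_g$ be the infimum of $\cW$ among closed surfaces of genus $g$, and put $e_g=\beta_g-4\pi<4\pi$.

Pozzetta \cite[Theorem 1.3]{Po} states that in both classes non-embedded surfaces have $\cW\ge4\pi$, and that the infimum of $\cW$ equals $e_g$ and is not attained. We prove the following.

\begin{thm}\label{main}
Let $g\ge1$.
\begin{enumerate}
\item[(i)] Every non-embedded surface in $\cF_g$ or $\cA_g$ has $\cW\ge4\pi$.
\item[(ii)] The infima of $\cW$ on $\cF_g$ and on $\cA_g$ are the same number $\ell_g$, and $\pi^2-2\pi\le\ell_g\le e_g$. The infimum is not attained in $\cF_g$.
\item[(iii)] $\ell_1=e_1=2\pi^2-4\pi$, and the infimum is not attained in $\cA_1$ either.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Corollary \ref{emb}. Part (ii) follows from Propositions \ref{circle} and \ref{line}, and part (iii) is Proposition \ref{one}.
\end{proof}

\begin{remark}
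Theorem \ref{main} is the full statement of \cite[Theorem 1.3]{Po} when $g=1$. \emph{For $g\ge2$ it falls short: we prove neither $\ell_g\ge e_g$ nor non-attainment in $\cA_g$.} Remark \ref{gap} explains why the arguments of \cite{Po} do not establish these two claims for any $g$, and we know of no other proof. The simplification lies in Sections 2 and 3, which use no varifolds or compactness arguments. Section 4 is a repair, and it is longer than the step it replaces. We do not revisit the existence result \cite[Theorem 1.4]{Po}, which needs the value of $\ell_g$ only for $g=1$.
\end{remark}

Several ideas come from earlier work. Concentrating a surface at a boundary point, and closing it with the exterior of the circle, are from \cite{Po}. Part (i) combines Simon's monotonicity identity \cite{Si}, whose boundary version appears in \cite{NP}, with the radial projection of Ekholm, White and Wienholtz \cite{EWW}.

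Section 4 adapts the canonical family and the degree argument of Marques and Neves \cite{MN}, and the estimate for parallel surfaces of Ros \cite{Ro}. Orientability enters through the angle function of Hardt and Simon \cite{HS}. The closest work with boundary is by Bernstein and Ketover \cite{BK}, who treat non-orientable surfaces using the two-parameter family of M\"obius maps preserving a great circle. We use five parameters, so the circle has to move. The new ingredient is Proposition \ref{area}, which closes up the parallel surfaces at a sharp cost in area.

\subsection*{Organization}
Section 2 treats the circle and describes the gap. Section 3 proves the $4\pi$ bound and passes to the line. Section 4 settles genus one. Appendix A states the results that we quote. We use no lemma of \cite{Po}, and we refer to the numbering of its arXiv version.

\section{Circular boundary datum}

For a compact immersed surface $\Si\subset\R^3$ let $G(\Si)=\int_{\pa\Si}k_g$. By Gauss--Bonnet,
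\[
\cE(\Si):=\cW(\Si)+G(\Si)=\int_\Si(H^2-K)+2\pi\chi(\Si),
\]
so $\cE$ is M\"obius invariant. In the round metric of $\Sp^3=\R^3\cup\{\infty\}$ it equals $\int(1+H^2)+\int k_g$. It is additive under $C^1$ gluing, and it equals $2\pi$ on spherical caps. Define
\[
\ell_g:=\inf_{\cF_g}\cE-2\pi .
\]

A surface can be \emph{flattened} at a point. Write it as a graph over its tangent plane and cut off the graph function in a disc of radius $\rho$. Second derivatives stay bounded, so $\int(H^2-K)$ changes by $O(\rho^2)$. The same works at a point of a straight piece of boundary, and preserves that piece.

\begin{prop}\label{circle}
We have $\inf_{\cF_g}\cW=\ell_g\in[\pi^2-2\pi,e_g]$, and this infimum is not attained.
\end{prop}

\begin{proof}
Write the outward conormal at $p\in\Sp^1$ as $\cos\alpha\,p+\sin\alpha\,(0,0,1)$. Then $G=\int_{\Sp^1}\cos\alpha\le2\pi$, so $\cW\ge\cE-2\pi$, with equality exactly when $\cos\alpha\equiv1$.

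Let $P$ be the harmonic extension of $e^{i\alpha}$ to the unit disc. Apply a M\"obius map that preserves the disc and sends a point $a$ of it to the center. Then apply the conformal rotation about $\Sp^1$ that adds $\tau$ to $\alpha$. For generic $(a,\tau)$ the image avoids $\infty$. It has the same $\cE$, and $G=2\pi\operatorname{Re}(e^{i\tau}P(a))$. Since $|P(a)|\to1$ as $|a|\to1$, we can make $G$ as close to $2\pi$ as we like. Hence $\inf_{\cF_g}\cW=\ell_g$.

Flattening a closed surface at a point and removing a flat round disc gives $\ell_g\le e_g$. For the lower bound, place $\Si$ in $\Sp^3$ with a great circle as boundary. Its union with its half-turn about that circle is a closed $C^{1,1}$ surface of genus $2g$. Hence $2\cE(\Si)\ge\beta_{2g}\ge2\pi^2$.

Finally, suppose $\cW(\Si)=\ell_g$. Then $\cos\alpha\equiv1$. Adding the planar exterior of $\Sp^1$ and the point $\infty$ gives a closed $C^{1,1}$ immersed surface of genus $g$ with energy $\ell_g+4\pi\le\beta_g$. It is a minimizer, hence analytic. It contains an open piece of a round sphere, so it is totally umbilic. This is impossible for $g\ge1$.
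\end{proof}

\begin{remark}\label{gap}
The proof of \cite[Theorem 2.1]{Po} ends by passing from the infimum over $\{G\ge2\pi-\varepsilon\}$ to the infimum over $\{G=2\pi\}$. No further argument is given, and the step fails for M\"obius bands, although the preceding reduction to $\{G\ge2\pi-\varepsilon\}$ holds for them too.

Indeed, Lawson's minimal band \cite{La}
\[
(e^{2ix}\cos y,\;e^{ix}\sin y)\in\Sp^3,\qquad 0\le x\le2\pi,\quad 0\le y\le\pi/2,
\]
spans a great circle and has
\[
\cE=2\pi\int_0^{\pi/2}\sqrt{4\cos^2y+\sin^2y}\,dy\le\pi^2\sqrt{5/2}<5\pi .
\]
By the proof above, there are bands spanning $\Sp^1$ with $\cW<3\pi$ and $G$ arbitrarily close to $2\pi$. But a band with $G=2\pi$ closes up to an immersed projective plane. This has a double point, so the band has $\cW\ge4\pi$ by the Li--Yau inequality. Thus the step requires an argument that uses orientability.

For the line, the value of the infimum in \cite{Po} is deduced from this step. Non-attainment \cite[Proposition 4.5]{Po} is deduced by rewriting the boundary condition $H=\langle\vec k,N\rangle$ as $\mathrm{II}(co,co)=0$. The correct form is $\mathrm{II}(co,co)=\langle\vec k,N\rangle$. This is M\"obius invariant, so the contradiction found there disappears.
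\end{remark}

\section{A lower bound and its consequences}

Let $\Si\in\cF_g\cup\cA_g$ have boundary $\Ga$ and outward conormal $co$. Put $k=0$ in the first class and $k=1$ in the second. Let $\Theta(y_0)$ be the number of preimages of $y_0\in\R^3$, a boundary preimage counting $\frac12$.

\begin{lemma}\label{mono}
With $X=(y-y_0)/|y-y_0|^2$,
\[
4\pi\Theta(y_0)+\int_\Si|\vec H+2X^\perp|^2=\cW(\Si)+2\int_\Ga\langle X,co\rangle+2\pi k .
\]
\end{lemma}

\begin{proof}
We have $\operatorname{div}_\Si X=2|X^\perp|^2$, so $|\vec H+2X^\perp|^2=H^2+2(\operatorname{div}_\Si X+2\langle\vec H,X\rangle)$. Integrate over the part of $\Si$ in $B_R(y_0)\sm B_\rho(y_0)$. As $\rho\to0$ and $R\to\infty$, the outward fluxes of $X$ through the inner and outer curves tend to $-2\pi\Theta(y_0)$ and $\pi k$.
\end{proof}

\begin{cor}\label{emb}
If $\Si$ is not embedded, then $\cW(\Si)\ge4\pi$.
\end{cor}

\begin{proof}
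Since $co\perp\Ga$, the integral $\int_\Ga\langle X,co\rangle$ is at most the length of the radial projection of $\Ga$ to the unit sphere about $y_0$. By Crofton's formula, this length is $\pi$ times the average number of points of $\Ga\sm\{y_0\}$ on a plane through $y_0$. That number is at most $2-k$ if $y_0\notin\Ga$, and at most $1-k$ if $y_0\in\Ga$. Hence $\cW\ge4\pi\Theta-4\pi$ in the first case, and $\cW\ge4\pi\Theta-2\pi$ in the second. At a multiple point, $\Theta\ge2$ and $\Theta\ge\frac32$ respectively.
\end{proof}

Since $\ell_g<4\pi$, the infimum $\ell_g$ is approached by embedded surfaces.

\begin{prop}\label{line}
We have $\inf_{\cA_g}\cW=\ell_g$.
\end{prop}

\begin{proof}
Suppose first that $\Si\in\cA_g$ is a half-plane outside a compact set. Then $\Si\cup\{\infty\}$ is a smooth surface in $\Sp^3$ bounded by a circle. Gauss--Bonnet on $\Si\cap B_R$, with $R$ large, gives $\int K=2\pi\chi(\Si_g)-2\pi$. Therefore
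\begin{equation}\label{WE}
\cW(\Si)=\cE(\Si\cup\{\infty\})-2\pi\ge\ell_g .
\end{equation}
Any $\Si\in\cA_g$ can be \emph{truncated} to such a surface by cutting off $f$ on $\{R<|x|<2R\}$. The energy changes by at most
\[
C\int_{|x|>R}|\nabla^2f|^2+C\sup_{|x|>R}\big(|\nabla f|^2+R^{-2}f^2\big),
\]
which tends to $0$. Thus $\inf_{\cA_g}\cW\ge\ell_g$.

Conversely, take an embedded surface in $\cF_g$. Straighten its boundary by a M\"obius map, flatten it at a boundary point, and send that point to $\infty$. The equality in \eqref{WE} gives the reverse inequality.
\end{proof}

\section{Min-max approach to genus one}

For a surface in $\Sp^3$ with principal curvatures $H\pm q$, put
\[
\cS(\Si)=\int_\Si\frac{H^2q^2}{1+H^2+q^2}.
\]
This term is needed only for non-attainment. The main result of this section is the following.

\begin{thm}\label{minmax}
Let $\Si\subset\Sp^3$ be a compact embedded orientable surface of odd genus bounded by a circle. Then
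\[
\cE(\Si)+2\pi-\inf_F\cS(F(\Si))\ge2\pi^2,
\]
where $F$ ranges over the M\"obius transformations.
\end{thm}

\subsection{An area estimate}

Write $\Sp^3=\{(z,w)\in\mathbb C^2:|z|^2+|w|^2=1\}$. For $0\le c<1$ put
\[
s=\sqrt{1-c^2},\qquad \Ga_c=\{w=c\},\qquad D_c=\{w\in[c,1]\}.
\]
The disc $D_c$ is totally geodesic, spans $\Ga_c$, and has area $2\pi(1-c)$. Let $\Si$ be compact and embedded with $\pa\Si=\Ga_c$. The mod $2$ cycle $\Si+D_c$ divides $\Sp^3\sm(\Si\cup D_c)$ into two open sets, its \emph{sides}, which are exchanged on crossing $\Si$ or $D_c$.

For a side $U$ and $u\in[0,\pi]$ define
\begin{gather*}
t(u)=\arcsin\big(c\sin\min\{u,\pi/2\}\big),\qquad C_u=\{|\arg w|\le u,\ |w|\ge t'(u)\},\\
V_u=\{y\in U\sm C_u:\ d(y,\Si)>t(u)\}.
\end{gather*}
The function $t$ is $C^1$ and concave, with $t'(0)=c$. We have $V_0=U$ and $V_\pi=\emptyset$. Geometrically, $C_u$ is a wedge whose two faces are tangent to the tube of radius $t(u)$ about $\Ga_c$.

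The set $V_u$ varies continuously in $L^1$ when $(c,u)$ converges, $\Si$ converges in Hausdorff distance, and $U$ converges locally off $\Si\cup D_c$. This is because $\pa C_u$ and the level sets of $d(\cdot,\Si)$ are null.

\begin{prop}\label{area}
If $0<c<1$, then $\Per(V_u)\le\cE(\Si)+2\pi-\cS(\Si)$.
\end{prop}

\begin{proof}
Write $\Ga=\Ga_c$ and $D=D_c$. By lower semicontinuity of perimeter we may assume $0<u<\pi$. After a small generic conformal rotation about $\Ga$, we may also assume that $\Si\cap D$ has zero area.

\emph{Step 1: an auxiliary function.}
From $\cos d(y,\Ga)=s|z|+c\operatorname{Re}w$ and Cauchy--Schwarz,
\begin{equation}\label{dist}
d(y,\Ga)\ge t(|\arg w|),\quad\text{with equality exactly when } |w|=t'(|\arg w|).
\end{equation}
Let $O=\{|w|>t'(|\arg w|)\}$. Put $h=t(|\arg w|)$ on $O$ and $h=d(\cdot,\Ga)$ elsewhere. By \eqref{dist}, $h$ is continuous. It is $1$-Lipschitz, and $|\nabla h|=t'/|w|<1$ on $O$. Hence
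\begin{equation}\label{strict}
h(y')<h(y)+d(y,y')\qquad\text{for } y\in O,\ y'\ne y .
\end{equation}
Call $y\in U$ a \emph{center} if its \emph{radius} $\rho=d(y,\Si)$ satisfies $\rho\le h(y)$. Since $h=0$ on $D$ and $D\sm\Ga\subset O$, the open ball $B_\rho(y)$ then lies in $U$, and its closure misses $D\sm\Ga$.

\emph{Step 2: the boundary of $V_u$.}
The curved part $\{|w|=t'(u),\,|\arg w|<u\}$ of $\pa C_u$ lies inside the open tube of radius $t(u)$. So, up to zero area, $\pa V_u$ is contained in the union of
\[
Z=\{y\in U\sm\operatorname{int}C_u:\ d(y,\Si)=t(u)\}
\]
and
\[
P_\pm=\{y\in U:\ \arg w=\pm u,\ |w|>t'(u),\ d(y,\Si)>t(u)\}.
\]
Points of $Z$ are centers, because a point of $O$ with $|\arg w|<u$ lies in $\operatorname{int}C_u$.

Move each point of $P_\pm$ by decreasing $|\arg w|$, keeping $z$ and $|w|$ fixed. Stop the first time that $d(y,\Si)=t(|\arg w|)$ or $\arg w=0$. By \eqref{dist}, the stopping point satisfies $|w|\ge t'(|\arg w|)$. It lies in $\operatorname{int}C_u$. Either it lies in $D$, or it is a center of radius $h(y)$ and comes from exactly one point of $P_+\cup P_-$.

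We now charge the area of $Z\cup P_+\cup P_-$ to $D$, to $\Si\sm\Ga$ and to $\Ga$.

\emph{Step 3: stopping points in $D$.}
Almost every point of $D$ has $U$ on one side only, so it is reached from at most one face. These points account for area at most $2\pi(1-c)$.

\emph{Step 4: contact with $\Si\sm\Ga$.}
Consider the points of $Z$ whose ball touches $\Si\sm\Ga$, together with the stopping points in $O\sm D$. Each has the form
\[
y=\cos\rho\,x+\sin\rho\,N(x),\qquad x\in\Si\sm D,
\]
where $N(x)$ is the normal pointing into $U$. No $x$ serves two of them. Otherwise the one with smaller radius would be a stopping point in $O$, and \eqref{strict} would fail.

Let $v_1,v_2$ be principal directions at $x$, with curvatures $k_1,k_2$. Since the ball misses $\Si$, we have $j_i:=\cos\rho-k_i\sin\rho\ge0$. Moreover
\begin{equation}\label{jac}
1+H^2-j_1j_2=(H\cos\rho+\sin\rho)^2+q^2\sin^2\rho\ge\frac{H^2q^2}{1+H^2+q^2},
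\end{equation}
because the least eigenvalue of a nonnegative quadratic form in two variables is at least its determinant divided by its trace.

For points of $Z$, the Jacobian of $x\mapsto y$ is $j_1j_2$. For stopping points, let $Y$ be the unit field in the direction of increasing $|\arg w|$. Then $\nabla h=\lambda Y$ with $0\le\lambda<1$. Put $\nu=\pa_\rho y$ and $n=\langle\nu,Y\rangle$. Since $1-\lambda n>0$, the equation $\rho=h(y)$ determines $\rho$ locally as a $C^1$ function of $x$, and
\[
dy(v_i)=j_i\Big(v_i+\frac{\lambda\langle Y,v_i\rangle}{1-\lambda n}\,\nu\Big).
\]
The area form of a face pulls back to $\pm\iota_Y\mathrm{vol}$ under the motion of Step 2. So the map from $x$ to the starting point in $P_\pm$ has Jacobian
\[
j_1j_2\Big|n-\frac{\lambda(1-n^2)}{1-\lambda n}\Big|=j_1j_2\,\frac{|n-\lambda|}{1-\lambda n}\le j_1j_2 .
\]
By the area formula and \eqref{jac}, this step accounts for area at most $\int_\Si(1+H^2)-\cS(\Si)$.

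\emph{Step 5: contact with $\Ga$.}
At $\Ga(\sigma)=(se^{i\sigma},c)$ use the normals $n_1=(ce^{i\sigma},-s)$ and $n_2=(0,i)$. The inward conormal of $D$ is $-n_1$. Write that of $\Si$ as $\cos\alpha\,n_1-\sin\alpha\,n_2$. The remaining centers have the form
\[
y=\cos\rho\,\Ga(\sigma)+\sin\rho\,(\sin\varphi\,n_1+\cos\varphi\,n_2).
\]
As the ball misses $D$ and $\Si$, the angle $\varphi$ lies in
\[
I_\sigma=\{\varphi\in[0,\pi]:\sin(\varphi-\alpha)\le0\},\qquad\text{and}\qquad\int_{I_\sigma}c\sin\varphi\,d\varphi=c(1-\cos\alpha).
\]
Also $|z|=s\cos\rho+c\sin\rho\sin\varphi\le\sqrt{s^2+c^2\sin^2\varphi}$, so $|w|\ge c|\cos\varphi|$.

A remaining stopping point has $|w|=t'(\theta)$, where $\theta=|\arg w|$. It is therefore $(se^{i\sigma},c\cos\theta\,e^{\pm i\theta})/\cos t(\theta)$, which gives $c|\cos\varphi|=|w|>t'(u)$. The area element of the face is $d|w|\,d\sigma=c\sin\varphi\,d\varphi\,d\sigma$.

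Now take a point of $Z$, and write $t=t(u)$. If $c|\cos\varphi|\ge t'(u)$, then the point lies in $C_u$ by \eqref{dist}. It is then on an edge of $C_u$, and the edges have zero area. Otherwise $s\tan t<c\sin\varphi$, because $t'(u)^2=c^2-s^2\tan^2t$. The area element of the tube then satisfies
\[
\sin t\,(s\cos t+c\sin t\sin\varphi)\,d\varphi\,d\sigma\le c\sin\varphi\,d\varphi\,d\sigma .
\]
The two kinds of center use disjoint ranges of $\varphi$. So this step accounts for area at most $\int_0^{2\pi}c(1-\cos\alpha)\,d\sigma$.

Since $\int_\Ga k_g=-\int_0^{2\pi}c\cos\alpha\,d\sigma$, the three contributions add up to $\cE(\Si)+2\pi-\cS(\Si)$.
\end{proof}

\subsection{The five-parameter family}

\begin{proof}[Proof of Theorem \ref{minmax}]
We may assume $\pa\Si=\Ga_0$. Put
\[
E=\max\{4\pi,\ \cE(\Si)+2\pi-\inf_F\cS(F(\Si))\}.
\]
We build a family as in Theorem \ref{width} with all perimeters at most $E$. This gives $E\ge2\pi^2>4\pi$, as required.

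\emph{Step 1: lifting.}
Let $\mathbb D$ be the unit disc. The universal cover of $\Sp^3\sm\Ga_0$ is $M=\mathbb D\times\R$, with projection
\[
(\zeta,\theta)\mapsto\frac{\big(2\zeta,\,-(1-|\zeta|^2)e^{i\theta}\big)}{1+|\zeta|^2}.
\]
The round metric is $|w|^2$ times the product metric of $\mathbb H^2\times\R$. For $b=(a,\tau)\in M$, the isometry
\[
T_b(\zeta,\theta)=\Big(\frac{\zeta-a}{1-\bar a\zeta},\,\theta-\tau\Big)
\]
sends $b$ to $o=(0,0)$. It descends to a M\"obius map preserving $\Ga_0$.

Since $\Si$ is embedded and orientable, every loop in its interior can be pushed off $\Si$, and so has linking number $0$ with $\Ga_0$. Hence $\Si\sm\Ga_0$ lifts to $M$. The lift has compact closure in $\overline{\mathbb D}\times\R$, and near $\pa\mathbb D\times\R$ it is a smooth graph $\theta=f(\zeta)$. Let $A$ be the region below it.

For such a region define, on $\Sp^3\sm\Ga_0$,
\[
m_A(y)=\sum_{\tilde y\mapsto y}\big(1_A(\tilde y)-1_{\{\theta<\pi\}}(\tilde y)\big).
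\]
The set where $m_A$ is even is a side of $\Si+D_0$. Translating $A$ by $2\pi$ exchanges the sides.

Put $A_a=T_{(a,0)}A$ for $|a|<1$, and $A_a=\{\theta<(2-|a|)f(a/|a|)\}$ for $1\le|a|\le2$. The boundaries $\pa A_a$ vary continuously in the smooth topology on compact subsets of $M$, also across $|a|=1$. As $A_a$ is constant on $|a|=2$, we regard $a$ as a point of $\Sp^2$.

For $b=(a,\tau)\in\Sp^2\times\R$, let $A_b$ be $A_a$ translated by $-\tau$. Let $\Si_b\subset\Sp^3$ be the corresponding surface, and $U_b$ its even side. Each $\Si_b$ is a M\"obius image of $\Si$ or a hemisphere.

To a surface with sides $U,U^*$ we associate the path $\Omega(u)=V_u$ for $0\le u\le\pi$, and $\Omega(u)=\Sp^3\sm V^*_{-u}$ for $-\pi\le u\le0$. We now extend the family $\Si_b$ in two directions.

\emph{Step 2: contracting the sphere of parameters.}
Keep $c=0$, so that $V_u=U\sm\{|\arg w|\le u\}$. Choose $l_0$ such that all $\pa A_a$ lie in $\{|\theta|<l_0\}$. For $l\in[-l_0,l_0]$, replace $A_a$ by $A_a\cup\{\theta<l\}$ before translating by $-\tau$. At $l=-l_0$ nothing changes. At $l=l_0$ the region is independent of $a$.

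The projection $(z,w)\mapsto(z,|w|)$ does not increase area. Each point of $\{\theta=l\}\sm A_a$ lies above a discarded point of $\pa A_a$. So the new surface has area at most $|\Si_b|$.

Next, an arc $\{(z,|w|e^{i\theta}):|\theta|\le u\}$ either meets the new surface or has only one endpoint in $U$. So the faces contribute at most $2\pi$ plus the area removed by the wedge. Therefore
\[
\Per(V_u)\le|\Si_b|+2\pi=\cE(\Si_b)+2\pi-\int_{\Si_b}H^2\le E .
\]

\emph{Step 3: dilating.}
Use stereographic coordinates $y\in\R^3$ in which $o$ projects to $0$ and $(0,1)$ is $\infty$. Multiplication by $R=\sqrt{(1+c)/(1-c)}$ takes $\Ga_0,D_0$ to $\Ga_c,D_c$. To obtain a continuous limit as $c\to1$, we recenter before dilating.

Let $\delta(b)$ be the signed product distance from $o$ to the lifts of $\Si_b$, positive when $o$ lies over $U_b$. By compactness there is a small $\varepsilon>0$ such that the nearest point is unique and continuous on $\{|\delta|\le\varepsilon\}$. Put $\eta=(1-|\delta|/\varepsilon)_+$.

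If $\eta=0$, let $b'=o$. Otherwise let $b'$ be the point of the segment from $o$ to the nearest point whose distance from the latter is $|\delta|/(1+(R-1)\eta)$. Then $b'$ is continuous in $(b,R)$, and $b'=o$ when $R=1$.

For $0\le c<1$ we use the surface $R\,T_{b'}(\Si_b)$, with the sides induced by $T_{b'}A_b$. By Proposition \ref{area}, the perimeters are at most $E$.

Let $N\in\R^3$ be the unit normal at the nearest point, directed into $U_b$ and carried to $o$ by the isometry $T$ of that point. As $c\to1$, the distinguished side converges, jointly with $b$, to
\[
U_Q=\{y\in\R^3:\ \delta+2\eta\langle N,y\rangle>0\},\qquad Q=\frac{(\delta,2\eta N)}{|(\delta,2\eta N)|}\in\Sp^3 .
\]
The surface converges to $\pa U_Q\cup\{\infty\}$. Hence $V_u$ converges to
\[
\big\{y\in U_Q:\ d(y,\pa U_Q\cup\{\infty\})>\min\{u,\pi/2\}\big\},
\]
with the wedge $\{|\arg w|\le u\}$ removed if $u\ge\pi/2$. We use this as the definition at $c=1$. It makes sense for every $Q\in\Sp^3$, and depends continuously on $(Q,u)$. Each such set is a round ball or is convex, so its perimeter is at most $4\pi$.

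\emph{Step 4: mass does not concentrate.}
The case $c=1$ is clear. Otherwise $\pa V_u$ lies in at most three hemispheres together with $\{d(\cdot,\Si')=t\}$, where $\Si'$ is a M\"obius image of $\Si$ or a cap, and $t=t(u)$. The integrals $\int_{\Si'}(1+H^2)$ are uniformly bounded. The divergence theorem in $\R^4$, applied to $(x-y)/\max\{|x-y|,\rho\}$, then gives $|\Si'\cap B_\rho(y)|\le C\rho$.

Suppose $t\le\sqrt\rho$. The part of $\{d=t\}$ in $B_\rho(y)$ comes either from the tube, of area $O(t)$, or from $\Si'\cap B_{2\sqrt\rho}(y)$, with Jacobian at most $2+2\rho H^2$. So its area is $O(\sqrt\rho)$.

Suppose $t>\sqrt\rho$. Divide this part into boundedly many groups, in each of which the directions to nearest points of $\Si'$ almost agree. No point of a group lies in the open $t$-ball about the nearest point of another. So each group lies in a graph with bounded Lipschitz constant, and the area is $O(\rho^2)$.

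\emph{Step 5: the family detects the genus.}
The parameters $(a,l)$ and $(a,c)$ together fill a closed $3$-ball $B$, with center $\{l=l_0\}$ and boundary $\{c=1\}$. We have defined $\Omega$ continuously on $B\times\R\times[-\pi,\pi]$. The map $(\tau,u)\mapsto(\tau+2\pi,-u)$ takes each set to its complement.

The quotient $X$ by this map is a compact connected $5$-manifold with boundary. It has a double cover $\tilde X$, on which $\tau$ is taken modulo $4\pi$. On $\pa\tilde X$, the set $\Omega$ depends only on
\[
\xi=\big(\cos(u/2)\,Q,\ \sin(u/2)\big)\in\Sp^4,
\]
and $\xi$ is odd. Attach $X$ to $\R P^4$ by $\xi$, and call the result $\mathcal Y$. Then $\Omega$ is defined on a double cover of $\mathcal Y$, with class $\omega\in H^1(\mathcal Y;\mathbb Z_2)$. It remains to show $\omega^5\ne0$.

The class $\omega^4$ restricts to the generator of $H^4(\R P^4;\mathbb Z_2)$. So $H^5(\mathcal Y,\R P^4;\mathbb Z_2)\to H^5(\mathcal Y;\mathbb Z_2)$ is injective. Also $\omega^5$ is the mod $2$ Euler class of five copies of the associated line bundle. It therefore suffices to show that an odd extension $\tilde X\to\R^5$ of $\xi$ has an odd number of pairs of zeros, counted by mod $2$ degree.

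Let $N^+=\pm N$ be the normal pointing out of the region $A_b$. It is $2\pi$-periodic in $\tau$. We can write $Q=(\cos\gamma,\sin\gamma\,N^+)$, where $\gamma$ is continuous and equals $\pi m_{A_b}(o)$ when $\eta=0$. Then $\gamma(\tau+2\pi)=\gamma(\tau)-\pi$. Moreover $\gamma+\pi/2$ vanishes exactly on
\[
\hat\Si=\{b\in\Sp^2\times\R:\ o\in\pa A_b\},
\]
and changes sign across it. The closed surface $\hat\Si$ is $\pa A$ with a disc added.

Extend $\gamma$ and $N^+$ to maps of $B\times\R$ into $\R$ and $\R^3$ with the same periodicity. The formulas for $Q$ and $\xi$ then give an odd extension. Its pairs of zeros correspond to the zeros of $(\gamma+\pi/2,N^+)$ in $B\times\R$. Their number modulo $2$ is the degree of $N^+\colon\hat\Si\to\Sp^2$.

To compute this degree, extend $\pa A\subset\mathbb D\times\R\subset\R^3$ by a graph over the exterior of $\mathbb D$ that is horizontal far out. Let $(n_\zeta,n_\theta)$ be the Euclidean unit normal of the extended surface. In a fixed frame at $o$, the vector $N^+$ is proportional to $\big(\frac12(1-|\zeta|^2)_+\,n_\zeta,\ n_\theta\big)$. Since $n_\theta>0$ for $|\zeta|\ge1$, this is homotopic to the Gauss map. The total curvature is $-4\pi g$, so the degree is $\pm g$, which is odd.
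\end{proof}

\subsection{The infimum and the straight line}

\begin{prop}\label{one}
We have $\ell_1=e_1$, and no surface in $\cA_1$ has $\cW=e_1$.
\end{prop}

\begin{proof}
The infimum $\ell_1$ is approached by embedded surfaces. So Theorem \ref{minmax} gives $\ell_1\ge2\pi^2-4\pi=e_1$, and equality follows from Proposition \ref{circle}.

Suppose $\Si\in\cA_1$ has $\cW(\Si)=e_1$. It is embedded by Corollary \ref{emb}, and so are its truncations $\Si_n$ at large radii. By \eqref{WE} and Theorem \ref{minmax}, there are round metrics $\psi_n^2|dy|^2$, with $\psi_n=2\mu_n/(\mu_n^2+|y-y_n|^2)$, in which $\cS(\Si_n)\to0$. In Euclidean terms,
\[
\int_{\Si_n}\frac{H_n^2q^2}{\psi_n^2+H_n^2+q^2}\to0,\qquad H_n=H+\frac{2\langle y-y_n,N\rangle}{\mu_n^2+|y-y_n|^2}.
\]
Pass to a subsequence along which $(y_n,\mu_n)$ tends either to infinity or to some $(y_0,\mu)$ with $\mu\ge0$. Let $\bar g$ be $|dy|^2$ in the first case, and $(\mu^2+|y-y_0|^2)^{-2}|dy|^2$ in the second. This metric has constant curvature.

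By Fatou's lemma, $\Si$ is umbilic wherever its $\bar g$-mean curvature is nonzero. That mean curvature is therefore locally constant where it is nonzero, and hence constant. As $\Si$ is not totally umbilic, it is $\bar g$-minimal. We rule this out in each case.

If $\bar g$ is Euclidean, then $\cW(\Si)=0$, a contradiction. If $\mu=0$ and $y_0\in r$, then Lemma \ref{mono} again gives $\cW(\Si)=0$.

If $y_0\notin r$, then $r$ is a circle of $\bar g$-curvature $\kappa>0$. The surface $\Si$ is critical, under compactly supported variations fixing $r$, for the conformal energy computed in $\bar g$. By minimality only the boundary term $-\int\kappa\cos\alpha$ contributes to the first variation, where $\alpha$ is the angle with the $\bar g$-totally geodesic surface containing $r$. The variation of $\alpha$ is arbitrary, so $\sin\alpha\equiv0$. Two minimal surfaces tangent along a curve coincide, so $\Si$ is totally umbilic, a contradiction.

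Finally, let $\mu>0$ and $y_0\in r$. After rescaling, $\Si$ is a minimal surface in $\Sp^3$ bounded by $\Ga_0$, with one boundary point removed. As in Step 1 above, $\theta=\arg w$ is single-valued on $\Si$. It is bounded, because the end is a graph. From $\Delta w=-2w$ we get $\operatorname{div}(|w|^2\nabla\theta)=0$. Test this with $\phi^2\theta$, where $\phi$ cuts off at Euclidean radius $R$. There is no boundary term, since $w=0$ on $\Ga_0$. As $|w|\le C/R$ on the support of $\nabla\phi$,
\[
\int\phi^2|w|^2|\nabla\theta|^2\le4\sup\theta^2\int|w|^2|\nabla\phi|^2\le CR^{-2}.
\]
So $\theta$ is constant and $\Si$ is a half-plane, a contradiction.
\end{proof}

\appendix
\section{Quoted results}

We use the following facts about closed surfaces.
\begin{itemize}
\item $\beta_g<8\pi$ for all $g$ \cite{Ku}.
\item $\beta_g\ge\beta_1=2\pi^2$ for $g\ge1$ \cite{MN}.
\item A closed immersed surface with a double point has $\cW\ge8\pi$ \cite{LY}.
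\item A closed $C^{1,1}$ immersed surface that is critical for $\cW$ is real analytic \cite{Ri,Mo}.
\end{itemize}
By approximation, the lower bounds also hold for $C^{1,1}$ immersions.

The next theorem is the lower bound in the identity $\omega_5(\Sp^3)=2\pi^2$ for the fifth min-max width. It is due to Nurser \cite{Nu} and rests on \cite{MN}. It is used only in Section 4.

\begin{thm}\label{width}
Let $\mathcal Y$ have the homotopy type of a finite complex. Let $\tilde{\mathcal Y}\to\mathcal Y$ be a double cover whose class $\omega\in H^1(\mathcal Y;\mathbb Z_2)$ satisfies $\omega^5\neq0$. Let $\Omega$ be an $L^1$-continuous map from $\tilde{\mathcal Y}$ to the sets of finite perimeter in $\Sp^3$ that sends the two points of each fiber to complementary sets. Suppose that
\[
\lim_{\rho\to0}\ \sup_{p,\,y}\ \Per(\Omega(p);B_\rho(y))=0 .
\]
Then $\sup_p\Per(\Omega(p))\ge2\pi^2$.
\end{thm}

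\end{document}
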